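\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{STEP}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}

\title{Percolation and edge lengths in the stable 2-matching on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract:} The stable 2-matching of a point process joins pairs of points in order of increasing distance, as long as both points have fewer than two edges. For the Poisson process on the line, Deijfen, Holroyd and Peres showed that a finite mean edge length would imply percolation, but the best known bound on the tail of the edge length is of order $1/t$. We determine the relation between percolation and edge lengths, for the Poisson process and for a class of renewal processes. First, percolation is equivalent to a finite mean edge length, and also to an inequality that involves only edges of bounded length. Second, in case of percolation, the tail of the edge length is $\exp(-\Psi(t)+o(t^\gamma))$, where $\gamma=\log2/\log3$ and $\Psi(3t)=2\Psi(t)>0$. The diameter of a finite component then has tail $\exp(-2\Psi(t)+o(t^\gamma))$. Third, we verify percolation for dense hard rods. The conjecture that the Poisson case percolates is not proved here.}
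\end{quote}

\section{Introduction}\label{sec-intro}
Stable matchings were introduced by Gale and Shapley~\cite{GS62}. Their spatial version, in which each point of a Poisson process prefers partners that are close to it, was analyzed in~\cite{HPPS09}. Deijfen, H\"aggstr\"om and Holroyd~\cite{DHH12} extended it to the \emph{stable multi-matching}, where the points have i.i.d.~prescribed degrees, and asked when the resulting graph has an infinite component. They proved that it has one in dimensions $d\ge2$ if all degrees are large. They also proved that it has none if all degrees are at most two and degree one occurs. On the line, percolation for certain degree distributions was established in~\cite{BFH15}.

\medskip
The borderline case where all degrees equal two, the \emph{stable 2-matching}, was left open in~\cite{DHH12} and studied on the line by Deijfen, Holroyd and Peres~\cite{DHP11}. They reduced percolation to a lower bound on the probability of an event in a finite interval, and simulations support this bound overwhelmingly. They also related percolation to the length $M$ of the longest edge at a typical point. By \cite[Theorem~1.3 and Lemma~1.4]{DHP11}, percolation is equivalent to the almost sure finiteness of the number of points that desire the origin, whereas $\E^*[M]<\infty$ is equivalent to the finiteness of its mean. Hence, $\E^*[M]<\infty$ implies percolation. However, their best estimate on $M$ is $\P^*(M>t)\le c/t$, see \cite[Proposition~1.5]{DHP11}. This leaves open whether percolation forces a finite mean, and what the tail of $M$ is in the percolating case. We are not aware of any later improvement.

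\medskip
The present paper answers these two questions. In our first main result, Theorem~\ref{thm-main}, we show that percolation is equivalent to $\E^*[M]<\infty$, and that in this case $M$ has a stretched exponential tail. The exponent is the dimension $\log2/\log3$ of the middle-thirds Cantor set, and the logarithm of the tail is identified up to a log-periodic factor. In our second main result, Theorem~\ref{thm-cycles}, we find the tail of the diameter of the finite components.

Let us be explicit about where we fall short. We do not prove that the stable 2-matching of the Poisson process percolates. For this process, we prove that one of two alternatives holds and that $M$ has no exponential moments in either of them. The simulations of~\cite{DHP11} indicate which alternative is the true one. Our results also apply to renewal processes, and for dense hard rods we do establish percolation, see Corollary~\ref{cor}.

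\medskip
In Section~\ref{sec-setting}, we define the model and state the results, leaving one technical definition to Section~\ref{sec-gaps}, which also contains examples. Section~\ref{sec-methods} outlines the arguments and their relation to earlier work. The proofs are given in Section~\ref{sec-proofs}.

\section{Setting and main results}\label{sec-setting}
We call $S\subset\R$ \emph{admissible} if it is locally finite, distinct pairs of its points have distinct distances, and for each $t>0$ it splits into finite sets at mutual distance greater than $t$. Inspecting the pairs of points in order of increasing distance, we see that there is exactly one simple graph $\G(S)$ on $S$ such that
\begin{equation}\label{rule}
\{x,y\}\text{ is an edge}\iff\text{each of $x,y$ has at most one edge shorter than }|x-y|.
\end{equation}
This is the \emph{stable 2-matching} of $S$. Its degrees are at most two. Let $M_x$ be the length of the longer edge at $x$ if $x$ has degree two, and put $M_x=\infty$ otherwise. We say that $x$ \emph{reaches} $y$ if $|x-y|\le M_x$. For a graph with degrees at most two, \eqref{rule} says that two points are adjacent if and only if they reach each other.

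Let $\X$ be a stationary renewal process on $\R$ with intensity $\lambda$ and spacing density $f$. We assume throughout that $f(x)\le Ce^{-cx}$ for some $C,c>0$, and that $f$ is continuous and positive on $(\delta,\infty)$ for some $\delta\ge0$. Then, $\X$ is ergodic and almost surely admissible, and the renewal density $r=\sum_{k\ge1}f^{*k}$ is bounded. We put $K=\sup r$. We write $\P^*,\E^*$ for the Palm probability and expectation, and $M=M_0$. Further, $\X^+$ denotes the renewal process on $[0,\infty)$ that starts with a point at $0$. We say that $\G(\X)$ \emph{percolates} if it has an infinite component, which is an event of probability zero or one. Finally, we put
\[ \gamma=\log2/\log3. \]

Our first result involves a function $a_T$ that depends only on edges of length at most $T$. It will be introduced in Definition~\ref{def-a}.

\begin{thm}\label{thm-main}
The following are equivalent.
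\begin{enumerate}
\item[(a)] $\G(\X)$ percolates almost surely.
\item[(b)] $\E^*[M]<\infty$.
\item[(c)] $K\int_T^\infty x\,a_T(x)\dd x<1/12$ for some $T>0$.
\item[(d)] There is a continuous nondecreasing function $\Psi\colon(0,\infty)\to(0,\infty)$ with $\Psi(3t)=2\Psi(t)$ such that
\[ -\log\P^*(M>t)=\Psi(t)+o(t^\gamma),\qquad t\to\infty. \]
\end{enumerate}
\end{thm}

Note that $\Psi(t)/t^\gamma$ is a positive, continuous and periodic function of $\log t$. Thus, either the mean of $M$ is infinite or all moments of $M$ are finite. Our second result shows that the same function governs the finite components.

\begin{thm}\label{thm-cycles}
Assume that $\G(\X)$ percolates. Let $D$ be the Euclidean diameter of the component of the origin under $\P^*$. Then,
\[ -\log\P^*(t<D<\infty)=2\Psi(t)+o(t^\gamma),\qquad t\to\infty. \]
\end{thm}

The following consequences require no assumption on percolation.

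\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] We have $\E^*[\exp(sM^\gamma)]=\infty$ for all sufficiently large $s$. In particular, this holds for the Poisson process.
\item[(ii)] If the spacings are distributed as $\delta+\mathrm{Exp}(1)$ with $\delta\ge5$, then $\G(\X)$ percolates, and the asymptotics of Theorems~\ref{thm-main} and~\ref{thm-cycles} hold.
\end{enumerate}
\end{cor}

\section{Gaps, loops and examples}\label{sec-gaps}
We use two kinds of intervals. A gap is an interval whose points do not interact with anything outside it.

\begin{defn}[Gaps and loops]
Let $S$ be admissible and $u<v$.
\begin{enumerate}
\item The interval $(u,v)$ is a \emph{gap} if, in the graph $\G(S\cap(u,v))$, every point $z$ satisfies $M_z<\min(z-u,v-z)$. It is a \emph{$T$-gap} if in addition all edges of this graph have length at most $T$.
\item For $u,v\in S$, the interval $[u,v]$ is a \emph{loop} if all degrees in $\G(S\cap[u,v])$ equal two and $\{u,v\}$ is an edge of this graph.
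\end{enumerate}
\end{defn}

Both properties depend only on the points in the interval. An interval without points is a $T$-gap for every $T$.

\begin{defn}[Gap densities]\label{def-a}
We denote by $a$ the density of the intensity measure of the points $v>0$ of $\X^+$ for which $(0,v)$ is a gap. The function $a_T$ is defined in the same way with $T$-gaps.
\end{defn}

Clearly, $a_T\le a\le r\le K$. For the Poisson process of unit intensity, we have $K=1$, and $a_T(x)$ is simply the probability that $(0,x)$ is a $T$-gap. Other examples satisfying our assumptions are renewal processes with gamma spacings of shape at least one, and the \emph{hard-rod} process with spacings $\delta+\mathrm{Exp}(1)$. For hard rods, the hazard rate of the spacings is at most one, and hence $K\le1$.

\section{Methods and discussion}\label{sec-methods}
\subsection{Strategy of proof and discussion for Theorem~\ref{thm-main}}
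The tail of $M$ is at most twice the probability $F(t)$ of finding a gap longer than $t$ next to a typical point. A gap that contains points consists of two smaller gaps, separated by an interval that is shorter than both of them. Thus, tripling the length of a gap requires doubling the number of its pieces, which explains the exponent $\gamma$. For the upper bound, we sum over such decompositions with the weight $x\exp(\varepsilon x^\gamma)$ and obtain a quadratic inequality, which closes under Condition~(c). For the lower bound, we place a loop between two gaps.

Both bounds require an estimate that is uniform over all scales. Namely, with probability bounded away from zero, an endpoint of a half-line keeps a free stub, and a loop of prescribed length starts there. We deduce this from percolation by cutting out a long piece of the infinite component and attaching regularly spaced points to both of its ends.

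The absence of crossing edges, the shape of the components, and the implication (b)$\Rightarrow$(a) for Poisson processes are due to~\cite{DHP11}. We include short proofs since we also treat renewal processes. The observation that two paths merge across a shorter interval is Lemma~4.3 of~\cite{DHP11}. The same mechanism drives the coalescence models of~\cite{BDG94,BBLN19}. Finite modifications of stable matchings were used in~\cite{HPPS09,DHH12,DHP11}, see also~\cite{HS13}. Hierarchical contour counting in one dimension goes back at least to~\cite{FS82}.

By Theorem~\ref{thm-main}, the percolation conjecture for the Poisson process is equivalent to Condition~(c). We have not verified this condition for any $T$.

\subsection{Strategy of proof for Theorem~\ref{thm-cycles}}
The two extreme points of a finite component are adjacent, so neither of them has found a closer partner on its outer side. These are two independent events, each of probability $F(D)$, which accounts for the factor two.

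\section{Proofs}\label{sec-proofs}
\subsection{Deterministic properties}
Let $S$ be admissible. We will often identify $\G(S)$ by checking~\eqref{rule} for a candidate graph. For instance, if $S'\subset S$ is a union of components of $\G(S)$, then $\G(S')$ is the restriction of $\G(S)$ to $S'$.

\begin{lem}\label{lem-delete}
If $(u,v)$ is a gap, then $\G(S)=\G(S\cap(u,v))\cup\G(S\setminus(u,v))$. Conversely, if in $\G(S)$ every $z\in S\cap(u,v)$ satisfies $M_z<\min(z-u,v-z)$, then $(u,v)$ is a gap.
\end{lem}
\begin{proof}
In the stated union, no point of the gap reaches a point outside it, so the union satisfies~\eqref{rule}. Under the assumption of the converse, $S\cap(u,v)$ is a union of components.
\end{proof}

\begin{lem}\label{lem-edge}
Let $\{u,v\}$ be an edge of $\G(S)$ with $u<v$.
\begin{enumerate}
\item No edge joins a point in $(u,v)$ to a point outside $[u,v]$.
\item Either $(u,v)$ is a gap, or the component of $\{u,v\}$ is a cycle with extreme points $u$ and $v$. In both cases, all points in $(u,v)$ lie in finite components.
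\item The longest edge of a cycle joins its extreme points.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By symmetry, suppose that $\{w,z\}$ is an edge with $u<w<v<z$. Then, $w$ and $v$ reach each other and are adjacent. If $z-w>v-u$, then $w$ and $u$ are adjacent for the same reason, so that $w$ has three edges. Otherwise, $v$ and $z$ are adjacent, so that $v$ has three edges. Both cases are impossible.

(2) Both $u$ and $v$ reach every point in $(u,v)$. A point in $(u,v)$ of degree less than two would thus be adjacent to both, which is absurd. Hence, an even number of edges leave $(u,v)$. By (1), they end in $u$ or $v$, and each of these two points receives at most one of them. If there are none, then no point in $(u,v)$ reaches $u$ or $v$, and $(u,v)$ is a gap by Lemma~\ref{lem-delete}. If there are two, then $S\cap[u,v]$ is a finite union of components in which all degrees equal two.

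(3) Let $\{u,v\}$ be the longest edge of a cycle. If $(u,v)$ were a gap, then the rest of the cycle would connect $u$ to $v$ without entering $(u,v)$, and it would contain a longer edge. Now apply (2).
\end{proof}

\begin{lem}\label{lem-split}
Let $0\in S$ and $H=\G(S\cap[0,\infty))\cup\G(S\cap(-\infty,0])$. Let $\tau$ be the length of the second shortest edge at $0$ in $H$, with $\tau=\infty$ if there is none. Then, $\G(S)$ and $H$ have the same edges of length at most $\tau$. In particular, $M_0=\tau$ in $\G(S)$.
\end{lem}
\begin{proof}
It suffices to check that $H$ satisfies~\eqref{rule} for all pairs at distance at most $\tau$. This holds for pairs on one side of the origin, since $0$ has at most one edge shorter than $\tau$. Let $u<0<v$ with $v-u\le\tau$. If both $u$ and $v$ had at most one edge shorter than $v-u$, then $\{u,0\}$ and $\{0,v\}$ would be two edges of $H$ shorter than $\tau$. This is impossible, so \eqref{rule} holds for the non-adjacent pair $\{u,v\}$.
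\end{proof}

\begin{lem}\label{lem-cantor}
\begin{enumerate}
\item Let $(u,v)$ be a gap containing points, and let $\{w,w'\}$, $w<w'$, be the longest edge in it. Then, $(u,w)$ and $(w',v)$ are gaps, and both are longer than $w'-w$.
\item Conversely, if $(u,w)$ and $(w',v)$ are gaps that are both longer than a loop $[w,w']$, then $(u,v)$ is a gap, and $\{w,w'\}$ is an edge of a cycle in $\G(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $s=w'-w$. Since $M_w=M_{w'}=s$, the definition of a gap gives $s<w-u$ and $s<v-w'$. By Lemma~\ref{lem-edge}(3), $w$ has no edge to its left. If a point $z\in(u,w)$ reached $w$, then $w-z\le M_z\le s$, and $z$ would be adjacent to $w$. Hence, $z$ reaches neither $u$ nor $w$, and $(u,w)$ is a gap by Lemma~\ref{lem-delete}. The same argument applies to $(w',v)$.

(2) By Lemma~\ref{lem-delete}, $\G(S\cap(u,v))$ is the union of the graphs of the two gaps and of the loop. Every point $z$ of the loop has $M_z\le w'-w$, so it reaches neither $u$ nor $v$. Thus, $(u,v)$ is a gap. The last claim follows from Lemma~\ref{lem-delete}.
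\end{proof}

Next, consider a finite set $Y=\{y_0<\dots<y_m\}$ with $m\ge2$. Put $e_i=y_{i+1}-y_i$ for $0\le i<m$ and $e_{-1}=e_m=\infty$. We call $Y$ \emph{taut} if
\begin{equation}\label{taut}
\min(e_{i-1},e_l)<y_l-y_i\qquad\text{whenever }l\ge i+2\text{ and }(i,l)\ne(0,m).
\end{equation}

\begin{lem}\label{lem-taut}
Let $Y$ be admissible and taut.
\begin{enumerate}
\item $\G(Y)$ is the cycle $y_0,y_1,\dots,y_m,y_0$.
\item Assume that $e_{m-2},e_{m-1}<h$, and let $Z\subset(y_m+h,\infty)$ be such that $Y\cup Z$ is admissible. Then, $y_0$ has exactly one edge shorter than $y_m-y_0$ in $\G(Y\cup Z)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $l\ge i+2$ and $(i,l)\neq(0,m)$. In the cycle, $y_i$ and $y_l$ can reach each other only if both $e_{i-1}$ and $e_l$ are at least $y_l-y_i$. This is excluded by~\eqref{taut}.

(2) We show by induction on the length that the edges at $y_1,\dots,y_{m-1}$ are exactly the pairs of consecutive points of $Y$. Such a pair is accepted by~\eqref{rule}, because $y_1$ is the point closest to $y_0$ and $y_{m-1}$ is the point closest to $y_m$. Any other pair in $Y$ that meets $\{y_1,\dots,y_{m-1}\}$ is rejected, since by~\eqref{taut} one of its points already has two shorter edges. Finally, for $1\le i<m$ and $z\in Z$, we have $z-y_i>\max(e_{i-1},e_i)$. This follows from~\eqref{taut} with $l=m$ if $i\le m-2$, and from the choice of $h$ if $i=m-1$. Hence, $\{y_i,z\}$ is rejected as well.
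\end{proof}

\subsection{The infinite component and the half-line}
Any two points of degree less than two are adjacent, so there are at most two such points. By stationarity, almost surely all degrees in $\G(\X)$ equal two.

By Lemma~\ref{lem-edge}(2), no vertex of an infinite component lies strictly between the endpoints of an edge. Hence, in case of percolation, the infinite component is unique and is an increasing path $\dots<x_{-1}<x_0<x_1<\dots$ that is unbounded in both directions. Again by Lemma~\ref{lem-edge}(2), each $(x_j,x_{j+1})$ is a gap.

Let $F(t)$ be the probability that $0$ has no edge of length at most $t$ in $\G(\X^+)$. Let $Q(t)$ be the probability that it has at most one such edge. Under $\P^*$, the two half-lines are independent, and each is a copy of $\X^+$ up to reflection. Thus, Lemma~\ref{lem-split} gives $\P^*(M>t)=F(t)(2Q(t)-F(t))$, and therefore
\begin{equation}\label{tail}
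F(t)Q(t)\le\P^*(M>t)\le2F(t).
\end{equation}
Since $F\le Q$ and $M<\infty$ almost surely, it follows that $F(t)\to0$. In other words, $0$ has an edge in $\G(\X^+)$ almost surely. If $\{0,v\}$ is its shortest edge, then $(0,v)$ is a gap by Lemma~\ref{lem-edge}(2). Conversely, if $(0,v)$ is a gap, then $0$ has no edge shorter than $v$ by Lemma~\ref{lem-delete}. We conclude that
\begin{equation}\label{F}
F(t)=\P\big(\exists v\in\X^+\colon v>t\text{ and }(0,v)\text{ is a gap}\big)\le\int_t^\infty a(x)\dd x.
\end{equation}

\subsection{Proof of Theorem~\ref{thm-main}}
Put $\eta=\delta+1$. The proof consists of five steps. The first one provides the uniform estimate mentioned in Section~\ref{sec-methods}. The next three show that (a)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a). The last one derives (d), which clearly implies (b).

\begin{step}
Long loops and free stubs.
\end{step}

\begin{prop}\label{prop-loop}
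Assume (a). There exist $t_0>2\eta$ and $c_0\in(0,1]$ such that for all $t\ge t_0$,
\[ Q(t-2\eta)\ge c_0\quad\text{and}\quad\P\big(\exists w\in\X^+\cap(t-2\eta,t)\colon[0,w]\text{ is a loop}\big)\ge c_0. \]
In particular, $Q\ge c_0$ everywhere, since $Q$ is nonincreasing.
\end{prop}
\begin{proof}
Let $R\ge6\eta$ and $t\ge4R$. For points $u\in(R,2R)$ and $v\in(t-2R,t-R)$, we say that $I(u,v)$ holds if there are points $u=z_0<\dots<z_k=v$ such that each $(z_j,z_{j+1})$ is a gap and the lengths $d_j=z_{j+1}-z_j$ satisfy the following conditions.
\begin{enumerate}
\item[(I1)] $\min(d_{i-1},d_l)<z_l-z_i$ whenever $i\ge1$ and $i+2\le l\le k-1$,
\item[(I2)] $d_0\ge2\eta$ and $d_{k-1}\ge2\eta$,
\item[(I3)] $d_j<z_j$ and $d_j<t-2\eta-z_{j+1}$ for all $j$.
\end{enumerate}
Given $u$, $v$ and $t$, this property depends only on the points between $u$ and $v$.

We claim that if $R$ is large, then for all $t\ge4R$, with probability at least $1/2$ some pair of points of $\X$ satisfies $I(u,v)$. Indeed, we take for the $z_j$ consecutive vertices of the infinite path. Then, (I1) holds because non-adjacent vertices do not reach each other. The spacings of $\X$ are unbounded, so the path has edges longer than $2\eta$. By ergodicity and stationarity, with probability tending to one as $R\to\infty$, we can choose $u$ and $v$ such that (I2) holds. Let $\lambda'$ be the intensity of the path and $d$ the length of its typical edge, so that $\lambda'\E[d]=1$. By Campbell's formula, the expected number of path edges in $[R,t-R]$ that violate (I3) is at most $2\lambda'\E[(d-R+2\eta)_+]$. This tends to zero uniformly in $t$, and the claim follows. We fix such an $R$.

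Let $J(u,\cdot)$ be the intensity of the points $v$ satisfying $I(u,v)$, for the renewal process started with a point at $u$. The claim implies that
\begin{equation}\label{J}
\lambda\iint J(u,v)\dd u\dd v\ge1/2.
\end{equation}

Call a spacing \emph{regular} if it lies in $(\eta,2\eta)$. The intensity of the points of $\X^+$ that are reached from $0$ through regular spacings only is $\kappa=\sum_{k\ge1}(f\mathbf 1_{(\eta,2\eta)})^{*k}$. This function is bounded away from zero on $[4\eta,2R]$. Let $N$ be the number of pairs $(u,v)$ of points of $\X^+$ with the following three properties.
\begin{itemize}
\item All spacings between $0$ and $u$ are regular.
\item $I(u,v)$ holds.
\item From $v$, regular spacings lead to a point $w\in(t-2\eta,t)$, and the spacing after $w$ exceeds $2\eta$.
\end{itemize}
By the renewal property and~\eqref{J}, $\E[N]$ is bounded away from zero, uniformly in $t\ge4R$. There is at most one possible $w$, and there are at most $2R/\eta$ choices for each of $u$ and $v$. Hence, $\P(N\ge1)\ge c_0$ for some $c_0>0$ that does not depend on $t$.

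On the event $\{N\ge1\}$, let $Y$ be the set obtained from $\X^+\cap[0,w]$ by deleting the points in the gaps $(z_j,z_{j+1})$. We check that $Y$ is taut. Suppose first that one of the lengths $e_{i-1},e_l$ in~\eqref{taut} is a spacing of one of the two regular stretches, so that it is less than $2\eta$. Then, $[y_i,y_l]$ contains two regular spacings or one of the intervals in (I2), and hence $y_l-y_i>2\eta$. If both lengths are among the $d_j$, then we use (I1). If one is among the $d_j$ and the other is infinite, then we use (I3). Thus, $Y$ is taut.

Since $w-v>4\eta$, the last two spacings of $Y$ are regular. By Lemmas~\ref{lem-delete} and~\ref{lem-taut}, with $h=2\eta$, the interval $[0,w]$ is a loop, and $0$ has only one edge shorter than $w$ in $\G(\X^+)$. This proves the proposition with $t_0=4R$.
\end{proof}

\begin{step}
Percolation implies Condition (c).
\end{step}
Assume (a). Let $\Gamma_T$ be the event that there are points $u<0<v$ of $\X$ with $v-u>T$ such that
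\begin{itemize}
\item $(u,v)$ is a $T$-gap,
\item $u$ has at most one edge of length at most $T$ in $\G(\X\cap(-\infty,u])$, and
\item $v$ has at most one edge of length at most $T$ in $\G(\X\cap[v,\infty))$.
\end{itemize}
By Lemma~\ref{lem-delete} and since $v-u>T$, the edges of length at most $T$ in $\G(\X)$ are then those of the gap together with those of the two half-line graphs. In particular, $u$ and $v$ are the points closest to the origin on either side that satisfy $M_z>T$. So the pair $(u,v)$ is unique, and Campbell's formula and the renewal property give
\[ \P(\Gamma_T)=\lambda Q(T)^2\int_T^\infty x\,a_T(x)\dd x. \]
On $\Gamma_T$, all edges of length at most $T$ that pass over the origin belong to finite components. Hence, the edge of the infinite path over the origin is longer than $T$, which shows that $\P(\Gamma_T)\to0$ as $T\to\infty$. As $Q(T)\ge c_0$, the integral tends to zero, and (c) follows.

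\begin{step}
Condition (c) implies a stretched exponential upper bound, and hence (b).
\end{step}
Fix $T$ as in (c). We first note that $a_T$ has an exponential moment. Let $\xi_1,\xi_2,\dots$ be the spacings of $\X^+$. If the $k$-th point after $0$ ends a $T$-gap, then for no $i\le k/2$ do both $\xi_{2i-1}$ and $\xi_{2i}$ exceed $T$. For small $\theta>0$, we have
\[ \E\big[e^{\theta(\xi_1+\xi_2)};\ \min(\xi_1,\xi_2)\le T\big]<1. \]
Summing over $k$ yields $\int e^{\theta x}a_T(x)\dd x<\infty$. By dominated convergence, we can thus choose $\varepsilon>0$ such that the weight $\omega(x)=x\exp(\varepsilon x^\gamma)$ satisfies
\[ A_0:=K\int_T^\infty\omega(x)a_T(x)\dd x<1/12. \]

Next, we have the elementary inequality
\begin{equation}\label{concave}
(x_1+2x_2)^\gamma\le x_1^\gamma+x_2^\gamma,\qquad0\le x_2\le x_1.
\end{equation}
Indeed, $g(y)=1+y^\gamma-(1+2y)^\gamma$ vanishes at $y=0$ and $y=1$. Its derivative has the sign of the decreasing function $(2+1/y)^{1-\gamma}-2$, so $g\ge0$ on $[0,1]$. For $0<s<\min(x_1,x_2)$, we have $x_1+x_2+s\le3\max(x_1,x_2)$. Together with~\eqref{concave}, this gives
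\begin{equation}\label{weight}
\int_0^{\min(x_1,x_2)}\omega(x_1+x_2+s)\dd s\le3\,\omega(x_1)\omega(x_2).
\end{equation}

By Lemma~\ref{lem-cantor}(1), a gap that is not a $T$-gap consists of a gap of length $x_1$, an interval of length $s$ between two points, and a gap of length $x_2$, where $T<s<\min(x_1,x_2)$. By the renewal property, the intensity of such triples is at most $a(x_1)r(s)a(x_2)$. Put $A(X)=K\int_T^X\omega(x)a(x)\dd x$ for $X\ge T$. Using $r\le K$ and~\eqref{weight}, we obtain
\[ A(X)\le A_0+3A(X)^2. \]
Since $A_0<1/12$, this inequality excludes the value $A(X)=1/6$. The function $A$ is continuous with $A(T)=0$, so $A(X)<1/6$ for all $X$. By~\eqref{F}, it follows that
\begin{equation}\label{upper}
F(t)\le\exp(-\varepsilon t^\gamma)\qquad\text{for all sufficiently large }t.
\end{equation}
In view of~\eqref{tail}, this implies (b).

\begin{step}
A finite mean implies percolation.
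\end{step}
Assume (b). By Campbell's formula, almost surely only finitely many points reach the origin. In particular, only finitely many edges pass over it. Suppose for a contradiction that all components are finite.

If no edge passes over the origin, let $v$ be the first point to its right. Otherwise, let $v$ be the left endpoint of the longest edge over the origin. In the second case, $v$ is the leftmost point of its cycle by Lemma~\ref{lem-edge}(3), and no edge passes over $v$ by Lemma~\ref{lem-edge}(1). In both cases, $\X\cap[v,\infty)$ is a union of components. Moreover, $\sup_{z\ge v}(M_z-z)<\infty$, because $M_z<|z|$ for all but finitely many $z$.

Consequently, there is an $R<\infty$ such that with positive probability, $M_z<z+R$ holds for all points $z$ of $\G(\X^+)$. Now consider the event that the first spacing of $\X^+$ exceeds $R$ and that the rest of the process, seen from its first point, has this property. This event has positive probability. On it, no other point reaches $0$, so $0$ is isolated in $\G(\X^+)$. This contradicts $F(t)\to0$.

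\begin{step}
The asymptotics of the tail.
\end{step}
Assume (a), so that Proposition~\ref{prop-loop} and~\eqref{upper} hold. Let $t_1\ge t_2\ge t_0$. We explore $\X^+$ from left to right and look successively for
\begin{itemize}
\item the first point $v>t_1$ such that $(0,v)$ is a gap,
\item the first point $w\in(v+t_2-2\eta,v+t_2)$ such that $[v,w]$ is a loop, and
\item the first point $v'>w+t_2$ such that $(w,v')$ is a gap.
\end{itemize}
These are stopping times. By~\eqref{F} and Proposition~\ref{prop-loop}, all three points exist with probability at least $c_0F(t_1)F(t_2)$. In that case, $(0,v')$ is a gap by Lemma~\ref{lem-cantor}(2), and therefore
\[ F(t_1+2t_2-2\eta)\ge c_0F(t_1)F(t_2). \]
The function $\varphi(s)=-\log\big(c_0F(s+\eta)\big)$ is nonnegative and nondecreasing. It is finite because the spacings are unbounded. The last display says that
\[ \varphi(s_1+2s_2)\le\varphi(s_1)+\varphi(s_2),\qquad s_1\ge s_2\ge t_0-\eta. \]
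In particular, for each $s>0$ the sequence $2^{-k}\varphi(3^ks)$ is eventually nonincreasing in $k$. Let $\Psi(s)$ be its limit. Then, $\Psi$ is nondecreasing, $\Psi(3s)=2\Psi(s)$, and $\Psi(s)\ge\varepsilon s^\gamma$ by~\eqref{upper}. Moreover,
\begin{equation}\label{modulus}
0\le\Psi(s+2h)-\Psi(s)\le\Psi(h),\qquad0<h\le s.
\end{equation}
Since $\Psi(3^{-k})=2^{-k}\Psi(1)$, it follows that $\Psi$ is continuous. Monotone functions that converge pointwise to a continuous limit converge uniformly on $[1,3]$. Hence, $\varphi(t)=\Psi(t)+o(t^\gamma)$. By~\eqref{modulus}, bounded shifts of the argument change $\Psi$ by $O(1)$, and we arrive at
\begin{equation}\label{Fasymp}
-\log F(t)=\Psi(t)+o(t^\gamma).
\end{equation}
Finally, \eqref{tail} and Proposition~\ref{prop-loop} give $c_0F(t)\le\P^*(M>t)\le2F(t)$. This proves (d) and completes the proof of Theorem~\ref{thm-main}.\qed

\subsection{Proof of Theorem~\ref{thm-cycles}}
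For the upper bound, we let each point of a finite component send unit mass to the leftmost point of that component. Suppose that $0$ is the leftmost and $v$ the rightmost point of a finite component. By Lemma~\ref{lem-edge}(3), we have $M_0=M_v=v$. By Lemma~\ref{lem-split}, the point $0$ then has no edge of length at most $v$ in $\G(\X\cap(-\infty,0])$, and $v$ has no such edge in $\G(\X\cap[v,\infty))$. Given the points in $[0,v]$, these two events are independent, and each has probability $F(v)$. If $v$ is the $k$-th point after $0$, then the component has at most $k+1$ points. Since
\[ \sum_{k\ge1}(k+1)f^{*k}(x)=2r(x)+(r*r)(x)\le2K+K^2x, \]
the mass-transport principle yields
\[ \P^*(t<D<\infty)\le\int_t^\infty(2K+K^2x)F(x)^2\dd x. \]
We split the integral at $t^2$. On the first part we use $F(x)\le F(t)$ and~\eqref{Fasymp}, and on the second part we use~\eqref{upper}. This gives the bound $\exp(-2\Psi(t)+o(t^\gamma))$.

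For the lower bound, consider under $\P^*$ the event that there is a loop $[0,w]$ with $w\in(t,t+2\eta)$, and that there are gaps longer than $t+2\eta$ immediately to the left of $0$ and immediately to the right of $w$. For large $t$, its probability is at least $c_0F(t+2\eta)^2$, by Proposition~\ref{prop-loop}, \eqref{F} and the renewal property at the first such $w$. On this event, Lemma~\ref{lem-cantor}(2) shows that $D=w>t$. The claim follows from~\eqref{modulus} and~\eqref{Fasymp}.\qed

\subsection{Proof of Corollary~\ref{cor}}
(i) By Theorem~\ref{thm-main}, either $\E^*[M]=\infty$ or (d) holds. In the second case, $\P^*(M>t)\ge\exp(-Ct^\gamma)$ for some $C<\infty$ and all large $t$. The claim follows in both cases.

(ii) Take $T=2\delta$. Every cycle has at least three points, so by Lemma~\ref{lem-edge}(3) it contains an edge longer than $2\delta$. Hence, a $T$-gap contains no points, and $a_T=f$. Since $K\le1$, we obtain
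\[ K\int_T^\infty x\,a_T(x)\dd x\le\int_{2\delta}^\infty xe^{-(x-\delta)}\dd x=(2\delta+1)e^{-\delta}\le11e^{-5}<\frac1{12}. \]
Thus, Condition (c) holds.\qed

\end{document}
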